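# A Bochner Theorem for Matrix-Valued $q$-Orthogonal Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to polynomial modifications, the weight matrices whose orthogonal polynomials are eigenfunctions of a symmetric $q$-difference operator with finite-dimensional eigenspaces. The size, the order and the support are arbitrary, and both the $q$-linear and the Askey–Wilson grid are covered. Every such weight splits into blocks, each generated by one eigenfunction of a scalar operator from an explicit list. For positive definite weights on $\{1,q,q^2,\dots\}$ the blocks are of little $q$-Jacobi, $q$-Bessel or folded big $q$-Jacobi type. On the Askey–Wilson grid the list contains operators of order four, and we show that they cannot be omitted.

## 1. Introduction

Bochner's theorem characterizes the classical orthogonal polynomials by a second order differential equation. Its $q$-analogues, see Grünbaum and Haine [11] and Ismail [12], characterize the $q$-Askey scheme [13] in the same way. For scalar differential operators of arbitrary order the problem was recently settled by Castillo and Shapiro [7].

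The matrix-valued problem was posed by Durán [8]. Casper and Yakimov [6] solved it for second order differential operators, assuming a positivity condition and fullness of the algebra of eigenoperators. The weight is then a Darboux transform of a direct sum of classical weights, and a rational matrix makes it congruent to such a sum. Other solutions exist, see e.g. [5].

For $q$-difference operators we know only of examples. Aldenhoven, Koelink and de los Ríos [1] pointed out the lack of a classification and constructed $2\times2$ little $q$-Jacobi polynomials. Families of Askey–Wilson type arise from quantum groups [2]. Groenevelt, Ismail and Koelink [10] obtained $2\times2$ weights from five-term recurrences and suggested that they belong to a matrix-valued $q$-scheme still to be found.

In this paper we determine the building blocks of such a scheme. Theorem 3.2 states that, up to polynomial modifications, a weight with a $q$-difference eigenoperator is a direct sum of *elementary functionals*. Each of these is determined by a scalar operator $L$ from an explicit list and an irreducible factor of an equation $L\psi=\lambda\psi$. No analogue of fullness is assumed. For the class of weights considered in [1], Theorem 3.3 reduces the list to three explicit weights. In general second order operators do not suffice. Theorem 8.1 shows that a family from [10] satisfies a fourth order equation and, for generic parameters, cannot be obtained from any second order operator in the list.

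The use of the algebra of adjointable operators and its positive involution comes from [6]. Including the functions of the second kind in the difference system is standard for semiclassical weights, see [14]. We measure singularities by comparing two lattices, as in the theory of discrete connections [4], and we factor the Askey–Wilson operator through two reflections, as in [15]. The main step is a count of zeros and poles of leading coefficients. It bounds the singularities of the system so strongly that a scalar eigenoperator can be constructed.

The paper is organized as follows. Section 2 contains preliminaries and Section 3 states the classification. In Section 4 we split the weight into blocks. Sections 5 and 6 treat the two grids, Section 7 the weights of [1], and Section 8 the fourth order example.

Two finer questions remain open. We do not decide which modifications of a given sum keep an eigenoperator, see [3] for scalar examples. Apart from Theorem 3.3, we also do not determine which parameters are compatible with positivity.

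## 2. Preliminaries

### 2.1. Weights and $q$-difference operators

Fix $0<q<1$. We treat the *$q$-linear grid* $x=z$ and the *Askey–Wilson grid* $x=z+z^{-1}$ together. Put $(Ef)(z)=f(qz)$. A *$q$-difference operator* of order at most $2k$ is a sum
$$A=\sum_{|j|\le k}F_j(z)E^j,\qquad F_j\in\mathrm{Mat}_N(\mathbb C(z)),$$
where $F_{-j}(z)=F_j(1/z)$ on the Askey–Wilson grid. It acts on column vectors over $\mathbb C(x)$ and over $\mathbb C((1/x))=\mathbb C((1/z))$. For a constant vector $v$ and a polynomial $h\ne0$,
$$A(x^nhv)=\sum_j x(q^jz)^n\,h(x(q^jz))\,F_j(z)v. \tag{2.1}$$
For $0\le n\le 2k$ this is a Vandermonde system for the coefficients. In particular, $A$ raises the degree of polynomials by at most $C$ if and only if all $F_j$ are $O(z^C)$ at infinity.

A *functional* is a linear map $W\colon\mathbb C[x]\to\mathrm{Mat}_N(\mathbb C)$, written as an integral. It can be multiplied on either side by polynomial matrices. It is a *weight* if $\langle f,g\rangle=\int g^*\,dW f$ is positive definite on $\mathbb C[x]^N$.

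**Definition 2.1.** A weight is a *$q$-Bochner weight* if some $q$-difference operator $D$ preserves $\mathbb C[x]^N$, does not raise degrees, is symmetric, and has finite-dimensional eigenspaces in $\mathbb C[x]^N$.

The first three conditions say that the orthonormal matrix polynomials are eigenfunctions with Hermitian eigenvalues, see [1, Theorem 3.4]. The last holds whenever $k\ge1$ and $\det F_k\not\equiv0$. It excludes the operator $D\oplus0$, which is symmetric for $W\oplus W'$ with $W'$ arbitrary.

### 2.2. Difference modules

Let $0<|p|<1$ and $(\sigma f)(y)=f(py)$. A *difference module* is a module $\mathcal V$ over $\mathbb C(y)[\sigma^{\pm1}]$ of finite dimension over $\mathbb C(y)$. Every non-zero element of this ring has a finite-dimensional kernel on $\mathcal V$.

A *lattice*, over a ring of polynomials or Laurent polynomials, is a finitely generated submodule spanning the ambient space. If a family of operators $A_n$ preserves one lattice, then the $hA_nh$ preserve any other given lattice, for a suitable real polynomial $h\neq0$. The *degree* of a vector is the largest degree of its coordinates, and $\deg A=\sup_f(\deg Af-\deg f)$. A change of basis alters degrees by a bounded amount.

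Let $\Lambda\subset\mathcal V$ be a $\mathbb C[y^{\pm1}]$-lattice, with localization $\Lambda_a$ at $a\in\mathbb C^*$. For large $n$ the local lattices
$$\Lambda_a^\pm=(\sigma^{\pm n}\Lambda)_a$$
depend neither on $n$ nor on $\Lambda$, and $\sigma\Lambda_{pa}^\pm=\Lambda_a^\pm$. We have $\Lambda_a=\Lambda_a^+$ for small $|a|$ and $\Lambda_a=\Lambda_a^-$ for large $|a|$. All three agree outside finitely many *classes* $p^{\mathbb Z}a$. The integers
$$c^\pm(a)=\min\{c:(y-a)^c\Lambda_a^\pm\subset\Lambda_a^\mp\}$$
depend only on the class of $a$, and $c^++c^-\ge0$.

**Lemma 2.2.** There are a lattice $\Lambda$ and operators $X\in\mathbb C(y)\sigma$, $Y\in\mathbb C(y)\sigma^{-1}$ with the following properties.

1. $YX=\phi$ is a polynomial with $\phi(0)=1$, vanishing at no more than one point of each class.
2. Put $X_j=X^j$ and $X_{-j}=Y^j$ for $j\ge0$. The operators preserving $\Lambda$ are exactly the sums $\sum f_jX_j$ with $f_j\in\mathbb C[y^{\pm1}]$.

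*Proof.* Choose a point $a$ in each class. Let $\Lambda$ equal $\Lambda^+$ at $p^ia$ for $i\ge1$, and $\Lambda^-$ for $i\le0$. Put
$$X=\prod_a(y-a)^{c^+(a)}\sigma,\qquad Y=\mathrm{const}\cdot\prod_a(y-pa)^{c^-(a)}\sigma^{-1}.$$
Then (1) holds and $X_j\Lambda\subset\Lambda$. By minimality of $c^\pm$, we have $X_j\Lambda\not\subset(y-b)\Lambda$ for every $b\ne0$. If $A=\sum f_jX_j$ preserves $\Lambda$, so does $y^{-n}Ay^n=\sum p^{jn}f_jX_j$ for all $n$, and hence so does each term. This gives (2). ∎

We use the following local classification, see van der Put and Reversat [16, §§1.2–1.4, Corollary 1.6].

**Theorem 2.3.** The module $\mathbb C((y))\otimes\mathcal V$ is a direct sum of modules $\mathcal V_\mu$ indexed by rational *slopes*. Write $\mu=a/b$ in lowest terms. Put $Z=y^{-a}\sigma^b$, and choose $\pi=y^i\sigma^j$ with $i+j\mu=1/b$. Then $\mathcal V_\mu$ is the space of Laurent series $\sum\pi^ng_n$ with coefficients in a finite-dimensional $Z$-stable space $G_\mu$. Distinct eigenvalues of $Z$ on $G_\mu$ are incongruent modulo $p^{\mathbb Z}$. If there is only one slope, then the vectors of $G_\mu$ converge, and so does every formal endomorphism commuting with $\sigma$.

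Note that $Z\pi=p\pi Z$. Giving $\pi^nG_\mu$ the valuation $n/b$, we have $v(yf)=v(f)+1$ and $v(\sigma f)=v(f)+\mu$ on $\mathcal V_\mu$.

At $y=\infty$ we obtain in the same way an *adapted degree*, which $\sigma$ shifts by a constant, the slope, on each summand. It differs from the usual degree by a bounded amount. For the adapted degree put $\mu_\pm=\deg\sigma^{\pm1}$, so that $\mu_++\mu_-\ge0$. Conjugation by powers of $y$ again separates the terms of an operator, so
$$\deg\sum_jF_j\sigma^j=\max_j\bigl(\deg F_j+|j|\,\mu_{\operatorname{sgn}j}\bigr). \tag{2.2}$$

## 3. The classification

### 3.1. The scalar operators

Let $\phi$ be a polynomial with $\phi(0)=1$.

**Askey–Wilson grid.** Put $\xi=y+y^{-1}$ and $(sf)(y)=f(1/y)$. Let $\mathcal S$ be the ring of scalar operators $\sum F_j\sigma^j$ with $F_{-j}(y)=F_j(1/y)$. The decomposition $\mathbb C(y)=\mathbb C(\xi)\oplus y\mathbb C(\xi)$ identifies $\mathbb C(y)\langle\sigma^{\pm1},s\rangle$ with $\mathrm{Mat}_2(\mathcal S)$. For $j\in\mathbb Z$ put
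$$\Delta_j=A_j(y)(\sigma-1)+A_j(1/y)(\sigma^{-1}-1),\qquad A_j(y)=\frac{y^j\phi(y)}{(1-y^2)(1-py^2)}.$$
Let $\deg\phi\le4$. Then $\Delta_0$ is the Askey–Wilson operator. For $\tau\in\frac12\mathbb Z$ we construct $L_{\phi,\tau}=\sum F_i\sigma^i\in\mathcal S$ satisfying
$$F_0(\infty)=0,\qquad \operatorname{ord}_0F_i\ge i\tau,\qquad \deg F_i\le i(\tau+\deg\phi-4)\quad(i\ge1). \tag{3.1}$$

If $\tau\in\mathbb Z$, subtract the appropriate polynomial in $\xi$ from $\Delta_\tau$. This gives an operator of order two.

If $\tau=j+\frac12$, start from $\Delta_j\Delta_{j+1}$ and write its coefficient of $\sigma$ as $A_0B$. Let $b_i$ be the coefficient of $y^i$ in the expansion of $B$ at $\infty$ if $i>j$, and at $0$ if $i\le j$. Subtract $\sum b_i\Delta_i$, and then a polynomial in $\xi$. This gives an operator of order four.

**$q$-linear grid.** Put $X=\sigma$ and $Y=\phi\sigma^{-1}$, and define $X_j$ as in Lemma 2.2. Below $\ell\ge1$, and the coefficients of the two outermost shifts are non-zero.

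- **(Q1)** $L=y^{-1}(\alpha X+\beta)+\gamma Y$, with $\deg\phi\le1$.
- **(Q2)** $L=y^{-1}\sum_{|j|\le\ell/2}c_jX_j$, with $\ell$ even and $\ell\deg\phi\le4$.
- **(Q3)** $L=y^{-2}\sum_{|j|\le\ell}c_jX_j+y^{-1}\sum_{|j|<\ell/2}c_j'X_j$, with $\ell$ odd and $\ell\deg\phi\le4$.
- **(Q4)** $L=y^{-1}\sum_{|j|\le\ell}c_j(y^{-1}\sigma^2)^j$.

In (Q3) the coefficients are fixed by a polynomial $P$ of degree $\ell$ with $P(0)\ne0$. With $\Theta=y^{-1}P(X)$ we require
$$L\equiv\Theta^2X^{-\ell}\quad\text{modulo}\quad\Theta\,\mathbb C[X^{\pm1}]+\mathbb C[[y]][X^{\pm1}]. \tag{3.2}$$
The terms with $y^{-2}$ determine the $c_j$, and division by $P$ determines the $c'_j$.

The little $q$-Jacobi operator is (Q2) with $\ell=2$, and the big $q$-Jacobi operator is (Q3) with $\ell=1$.

### 3.2. The main theorems

Let $p$ be real with $p^m=q^d$ for positive integers $m,d$. Consider the following data.

| Case | $\mathcal O$ | $\mathcal R$ | $L$ | $x$ |
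|---|---|---|---|---|
| $q$-linear | $\mathbb C[y]$ | $\mathbb C(y)[\sigma^{\pm1}]$ | (Q1)–(Q4) | $\pm y^m$ |
| Askey–Wilson (a) | $\mathbb C[\xi]$ | $\mathcal S$ | $L_{\phi,\tau}$ | $\pm(y^m+y^{-m})$ |
| Askey–Wilson (b) | $\mathbb C[y^{\pm1}]$ | $\mathrm{Mat}_2(\mathcal S)$ | $L_{\phi,\tau}\oplus L_{\phi,\tau}$ | $cy^m+c^{-1}y^{-m}$, $c^2\in q^{\mathbb Z}$ |
| Askey–Wilson (c) | $\mathbb C[y^{\pm1}]$ | $\mathbb C(y)[\sigma^{\pm1}]$ | $y^a\sigma^b$, $b\ne0$ | $y^m+y^{-m}$ |

**Definition 3.1.** Let $V$ be a simple quotient of $\mathcal R/\mathcal R(L-\lambda)$, where $\lambda\in\mathbb C$. Suppose that $V$ contains an $L$-stable $\mathcal O$-lattice $M^0$ which is a direct sum of finite-dimensional generalized eigenspaces of $L$. Suppose also that the sum $M^\circ$ of their duals is an $\mathcal O$-submodule of the dual of $M^0$, free of the same rank. Choose $\mathbb C[x]$-bases $(u_j)$ of $M^0$ and $(v_i)$ of $M^\circ$. Then
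$$W^0(f)=\bigl(v_i(fu_j)\bigr)_{i,j}$$
is called an *elementary functional*.

Up to the choice of bases, $W^0$ depends only on the data in the table and on $V$. Indeed, let $M^1$ be any $L$-stable lattice. The linear forms on $M^0/(M^0\cap M^1)$ are torsion elements of $M^\circ$, so $M^0\subset M^1$.

By construction, the generalized eigenvectors of $L$ and its transpose are biorthogonal vector polynomials for $W^0$. The rank of $M^0$ over $\mathcal O$ is at most the order of $L$, hence at most four in cases (a) and (b). Taking $L=L_{\phi,0}$ and $M^0=\mathbb C[\xi]$ gives the Askey–Wilson functional. Taking $m>1$ folds a functional into one of larger size, as in [9].

**Theorem 3.2.** Let $W$ be a $q$-Bochner weight on either grid. There are elementary functionals $W_1^0,\dots,W_n^0$ for that grid such that
$$T^*WT=\bigoplus_{i=1}^n T_i'\,W_i^0\,T_i,$$
where $T,T_i,T_i'$ are square polynomial matrices with non-zero determinants.

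**Theorem 3.3.** Let $W=\sum_{k\ge0}W_k\delta_{q^k}$, with all $W_k>0$, be a $q$-Bochner weight on the $q$-linear grid. There is a polynomial matrix $T$ with $\det T\not\equiv0$ such that, for all large $k$, the matrix $T(q^k)^*W_kT(q^k)$ is a direct sum of blocks of the forms
$$t(q^k)\,(aq)^k\frac{(bq;q)_k}{(q;q)_k},\qquad 0<a<q^{-1},\ b<q^{-1}, \tag{3.3}$$
$$t(q^k)\,\frac{a^kq^{k(k+1)/2}}{(q;q)_k},\qquad a>0, \tag{3.4}$$
$$\sum_{y=\pm q^{k/2}}t(y)\,|y|\,\frac{(qy^2;q)_\infty}{(cy,dy;q^{1/2})_\infty}\begin{pmatrix}1&y\\y&y^2\end{pmatrix}. \tag{3.5}$$
Here each $t$ is a rational function, and $c,d$ are real or complex conjugate with $|c|,|d|<1$. Conversely, every direct sum of such blocks with $t=1$ is a $q$-Bochner weight for an operator of order two.

## 4. Adjointable $q$-difference operators

In Sections 4–7, $W$ is a $q$-Bochner weight with operator $D$.

### 4.1. Splitting into blocks

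An identity holds *on small lattices* if it holds on some lattice contained in $\mathbb C[x]^N$. Any $q$-difference operator maps a sufficiently small lattice into a given one. Let $\mathcal Q$ consist of the $q$-difference operators $A$ for which some $q$-difference operator $A^\dagger$ satisfies $\langle Af,g\rangle=\langle f,A^\dagger g\rangle$ on small lattices. This is an algebra with involution containing $\mathbb C(x)$ and $D$, and
$$\textstyle\sum_iA_i^\dagger A_i=0\quad\Longrightarrow\quad\text{all }A_i=0. \tag{4.1}$$

The centralizer $\mathcal Q_0=\mathcal Q\cap\mathrm{Mat}_N(\mathbb C(x))$ of $x$ is semisimple by (4.1). If $f\in\mathcal Q_0$ is idempotent, then $ff^\dagger\bigl(1+(f-f^\dagger)^\dagger(f-f^\dagger)\bigr)^{-1}$ is a self-adjoint idempotent with the same range. Hence $1$ is a sum of orthogonal self-adjoint primitive idempotents. Small lattices in their ranges are mutually orthogonal, and their bases give the matrix $T$ of Theorem 3.2.

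Fix one such idempotent $e$, and put $V=e\,\mathbb C(x)^N$ and $\mathcal R=e\mathcal Qe$. By Tsen's theorem the division algebra $e\mathcal Q_0e$ is a field. Let $\mathcal O$ be the integral closure of $\mathbb C[x]$ in this field. Let $M\subset V$ be an $\mathcal O$-lattice so small that the adjoint relations for $e$ and $\mathcal O$ hold on it.

**Lemma 4.1.** There are operators $D_n\in\mathcal R$ of bounded degree and unbounded order which preserve $M$ and are symmetric on $M$.

*Proof.* Put $D_n=heD^neh$ for a suitable real polynomial $h$. Only the statement on the orders needs proof. If they were bounded, the $D_n$ would span a finite-dimensional space by (2.1). So would the sequences $(\langle D^nhf,hf\rangle)_n$ with $f\in M$. These are moment sequences of finitely supported positive measures, whose supports would then lie in one finite set. Thus $hM$ would lie in a finite sum of eigenspaces of $D$, which is impossible. ∎

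**Proposition 4.2.** The triple $(\mathcal O,\mathcal R,x)$ is as in one row of the table. Moreover, either $y^\dagger\in\mathbb Cy$ and $\sigma^\dagger\in\mathbb C(y)\sigma^{-1}$, or $y^\dagger\in\mathbb Cy^{-1}$ and $\sigma^\dagger\in\mathbb C(y)\sigma$. In case (a) this refers to the involution of $\mathrm{Mat}_2(\mathcal R)$ defined by $W\oplus(4-x^2)W$. On the $q$-linear grid $y^\dagger=y$.

*Proof.* *Step 1. A graded ring.* On the $q$-linear grid put $G=\langle E\rangle$ and $\widetilde{\mathcal Q}=\mathcal Q$. On the Askey–Wilson grid let $G$ be generated by $E$ and $(Jf)(z)=f(1/z)$. The decomposition
$$\mathbb C(z)^N=\mathbb C(x)^N\oplus(z-z^{-1})\mathbb C(x)^N$$
identifies $\mathrm{Mat}_N(\mathbb C(z))\rtimes G$ with the $2\times2$ matrices of $q$-difference operators. The elements having an adjoint for $W\oplus(4-x^2)W$ form $\widetilde{\mathcal Q}=\mathrm{Mat}_2(\mathcal Q)$, and $z^\dagger=z^{-1}$.

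On both grids $\widetilde{\mathcal Q}$ is semiprime by (4.1). It is a $\mathbb C(z)$-bimodule, so it is graded by $G$, with components $\{U:Uz=\gamma(z)U\}$. The involution permutes the components.

The identity component of $\widetilde{\mathcal R}=e\widetilde{\mathcal Q}e$ is $\mathbb C(z)\otimes_{\mathbb C(x)}e\mathcal Q_0e$. If this is not a field, it contains an idempotent of rank one in $\mathrm{Mat}_2(e\mathcal Q_0e)$. We then replace $\widetilde{\mathcal R}$ by the corresponding corner, which is isomorphic to $\mathcal R$. Now $\widetilde{\mathcal R}$ is $\mathcal R$ or $\mathrm{Mat}_2(\mathcal R)$, and its identity component is a finite field extension $K$ of $\mathbb C(z)$.

*Step 2. Non-zero homogeneous elements are invertible.* A homogeneous element $H$ is a semilinear map, so $\mathbb C(z)^N=\ker H^n\oplus\operatorname{im}H^n$ for large $n$. Let $H^\#$ be zero on the first summand and inverse to $H$ on the second. On small lattices we have $\ker H^n\perp\operatorname{im}(H^\dagger)^n$ and $\operatorname{im}H^n\perp\ker(H^\dagger)^n$. Hence $(H^\dagger)^\#$ is an adjoint of $H^\#$, and $H^\#\in\widetilde{\mathcal Q}$.

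Let $U\in\widetilde{\mathcal R}$ be non-zero and homogeneous of least rank. By semiprimeness $UU'U\ne0$ for some homogeneous $U'\in\widetilde{\mathcal R}$. By minimality $H=UU'$ is bijective on $\operatorname{im}U$. So $HH^\#$ is a non-zero idempotent of $K$, and equals $1$. Therefore every non-zero homogeneous element of $\widetilde{\mathcal R}$ has full rank, and its inverse lies in $\widetilde{\mathcal R}$.

*Step 3. Identification.* The degrees occurring in $\widetilde{\mathcal R}$ form a subgroup $G'\subset G$, which is infinite by Lemma 4.1. Let $\sigma$ be homogeneous of degree $E^d$, with $d>0$ minimal. It induces an automorphism of $K$ covering $z\mapsto q^dz$. So $K$ branches only over $0$ and $\infty$. Thus $K=\mathbb C(y)$ with $y^m=z$, and $\sigma y=py\sigma$ with $p^m=q^d$. If $G'$ is cyclic, we obtain the $q$-linear row or case (c).

Otherwise $G'$ is generated by two reflections. An element $U$ whose degree is a reflection acts on $K$ by $y\mapsto\mathrm{const}/y$, and $U^2\in K$ is invariant. Every invariant function is a norm, because $\xi(y)-\xi(a)=-a^{-1}(y-a)(y^{-1}-a)$. So we may normalize $U^2=1$. Choose two generating involutions $s$ and $s\sigma$ in this way, and rescale $y$ so that $s$ inverts it. Then $\widetilde{\mathcal R}=\mathbb C(y)\langle\sigma^{\pm1},s\rangle$. If $\widetilde{\mathcal R}\cong\mathcal R$, this is case (b). If $\widetilde{\mathcal R}=\mathrm{Mat}_2(\mathcal R)$, we take $s=J$ and obtain case (a).

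Finally, $\dagger$ preserves $K$ and fixes $x$, so $y^\dagger\in\mathbb Cy^{\pm1}$. Then $\sigma^\dagger y=\bar p^{\,\mp1}y\sigma^\dagger$. Hence $p$ is real and $\sigma^\dagger\in K\sigma^{\mp1}$. On the $q$-linear grid we multiply $y$ by a root of unity to get $y^\dagger=y$. ∎

### 4.2. The Stieltjes module

Identify $M$ with a module of vector polynomials, and restrict $W$ to it. On the $q$-linear grid we use $y$ instead of $x$ as the polynomial variable from now on. Put $\widehat V=\mathbb C((1/x))\otimes V$ and
$$S(x)=\sum_{n\ge0}W(x^n)x^{-n-1},\qquad [f,g]=\text{coefficient of }x^{-1}\text{ in }g^*f.$$
Then $\langle f,g\rangle=[Sf,g]$ on $M$, and $M$ is its own annihilator in $\widehat V$.

Every difference operator $A$ has an adjoint $A^*$ for $[\cdot,\cdot]$, which is a difference operator of the same degree. Explicitly, $(FE^j)^*=\iota^{-1}E^{-j}F^*\iota$, where $\iota=z\,dx/dz$. The map $A\mapsto A^\vee=(A^\dagger)^*$ is a homomorphism on $\mathcal R$ fixing $\mathbb C(x)$. Let $A\in\mathcal R$ act on $\widehat V^2$ by $A\oplus A^\vee$, and put
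$$\mathcal E=\{(f,Sf+g):f,g\in V\},\qquad \omega\bigl((f,\hat f),(f',\hat f')\bigr)=[\hat f,f']-[f,\hat f'].$$
Then $\omega(A\alpha,\beta)=\omega(\alpha,A^\dagger\beta)$. In the coordinates $(f,g)$ we have $\omega=[g,f']-[f,g']$. So the annihilator in $\mathcal E$ of a lattice is a lattice, its dual.

**Lemma 4.3.** The space $\mathcal E$ is an $\mathcal R$-module, on which $A$ and $A^\dagger$ have the same degree. The $D_n$ have bounded degree on $\mathcal E$ and preserve a common lattice.

*Proof.* For $f,g$ in a small lattice, $[SAf,g]=[Sf,A^\dagger g]=[A^\vee Sf,g]$. So $SA-A^\vee S$ maps a small lattice into $V$. By (2.1) it has rational coefficients and preserves $V$. Hence $\mathcal E$ is a module. The degree of $A\oplus A^\vee$ is the larger of the degrees of $A$ and $A^\dagger$ on $V$.

For $A=D_n$ the computation holds on $M$ itself, and $D_n^\vee=D_n^*$ preserves the annihilator $M$ of $M$. So $D_n$ preserves the lattice given by $f,g\in M$. ∎

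**Proposition 4.4.** Suppose that an operator $L\in\mathcal R$ from the table preserves an $\mathcal O$-lattice $\mathcal L\subset\mathcal E$, and that its powers have bounded degree. Then on small lattices of $V$ the weight equals $T'W^0T$, with $W^0$ elementary.

*Proof.* Let $M^0$ and $M'$ be the projections to $V$ of $\mathcal L$ and its dual. They are preserved by $L$ and $L^\dagger$ respectively. Both operators are locally finite there, by the degree bound. For $(f,\hat f)$ in $\mathcal L$ and $(f',\hat f')$ in its dual, put
$$(f,f')_0=[\hat f,f']=[f,\hat f'].$$
The two expressions show that this depends only on $f$ and $f'$. We have $(Af,f')_0=(f,A^\dagger f')_0$ for $A=L$ and for $A\in\mathcal O$. The pairing agrees with $\langle\cdot,\cdot\rangle$ on small lattices.

Let $V_1\subset V$ be a non-zero $\mathcal R$-submodule. The pairing between $M^0\cap V_1$ and $M'\cap V_1$ is non-degenerate, because $(hf,hf)_0>0$ for $f\ne0$ and suitable $h$. Generalized eigenspaces of $L$ and $L^\dagger$ are orthogonal unless their eigenvalues are conjugate.

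The kernel of $L-\lambda$ is finite-dimensional. If its generalized eigenspace in $M^0$ were infinite-dimensional, some non-zero vector of the kernel would lie in $(L-\lambda)^jM^0$ for every $j$. This vector would be orthogonal to $M'$, a contradiction. So the pairing is perfect on each pair of generalized eigenspaces, both for $V$ and for $V_1$. In particular, the complex conjugate of $M'$ is the module $M^\circ$ of Definition 3.1, and
$$M^0=(M^0\cap V_1)\oplus(M'\cap V_1)^\perp.$$
This is a decomposition of $\mathcal O$-modules. The corresponding projection onto $V_1$ is self-adjoint on small lattices, so it belongs to the field $e\mathcal Q_0e$. Hence $V_1=V$.

Thus $V$ is simple, and it is generated by any eigenvector of $L$. Expressing a basis of a small lattice in bases of $M^0$ and $M'$ gives $T$ and $T'$. ∎

To prove Theorem 3.2 it remains to construct $L$. Below, $C$ denotes constants independent of $n$.

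## 5. The Askey–Wilson grid

### 5.1. Case (c)

Apply Lemma 2.2 to $\mathcal E$. We may assume that the $D_n$ preserve $\Lambda$. Their terms $f_jX_j$ have bounded degree at both $y=\infty$ and $y=0$, by (2.2). Suppose that $f_j\ne0$ for arbitrarily large $j$; otherwise use $Y$ in place of $X$. If $\mu,\mu'$ are the adapted degrees of $X$ at $\infty$ and $0$, then
$$0\le\deg f_j-\operatorname{ord}_0f_j\le-j(\mu+\mu')+C.$$
So $\mu+\mu'\le0$. Write $\mu=-a/b$ with $b>0$. Then $L=y^aX^b$ preserves $\Lambda$ and has degree at most $0$ at both points. Proposition 4.4 applies, with $X$ as the shift.

### 5.2. Cases (a) and (b)

Put $\mathcal V=\mathcal E^2$ in case (a) and $\mathcal V=\mathcal E$ in case (b). This is a module over $\mathbb C(y)\langle\sigma^{\pm1},s\rangle$. The ring $\mathcal S$ acts on the invariants $\mathcal V^s$, which are dense in the completion of $\mathcal V$ at $\infty$.

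Take the $D_n$, or in case (b) their matrix entries, and multiply them by fixed polynomials. We obtain elements of $\mathcal S$ of bounded degree and unbounded order preserving a $\mathbb C[\xi]$-lattice $\mathcal L\subset\mathcal V^s$. Put $\Lambda=\mathbb C[y^{\pm1}]\mathcal L$.

The reflections $\sigma^js$ interchange $\Lambda^+$ and $\Lambda^-$, so $c^-(a)=c^+(1/a)$. Call the four classes of $\pm1$ and $\pm p^{1/2}$ *special*. Each point $a$ of such a class is fixed by a reflection $s_a$. Call a special class *plain* if $\Lambda_a^+=\Lambda_a^-$ and $s_a$ acts as a scalar on $\Lambda_a^-/(y-a)\Lambda_a^-$. Put
$$\nu=\sum_{\text{classes}}c^+(a)+\#\{\text{special classes that are not plain}\}.$$

**Lemma 5.1.** $\nu+\mu_++\mu_-\le4$.

*Proof.* Let $A=\sum_{|j|\le k}F_j\sigma^j$, with $F_k\ne0$, be one of our operators. Let $g(t)=\sum g_it^i$ have coefficients in $\mathbb C[y^{\pm1}]$. Then
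$$\sum_ig_iA\xi^i=\sum_jg(\xi(p^jy))F_j\sigma^j \tag{5.1}$$
maps $\mathcal L$ into $\Lambda$. Taking $g=\prod_{-k\le j<k}(t-\xi(p^jy))$ shows that $H=(y^2;p)_{2k}F_k$ satisfies $H\sigma^k\Lambda\subset\Lambda$.

Choose $R>1$ with $\Lambda_a=\Lambda_a^-$ for $|a|>R$ and $\Lambda_a=\Lambda_a^+$ for $|a|<1/R$. Call $a$ *crossing* if $|a|>R$ and $|p^ka|<1/R$. Each class has $k+O(1)$ crossing points, and at these $\operatorname{ord}_aH\ge c^+(a)$. Elsewhere $\operatorname{ord}_aH\ge0$, apart from a bounded number of points at which $\operatorname{ord}_aH\ge-C$.

Let $a$ be a special crossing point. Then $a^2=p^{-j-k}$ with $|j|<k$, and $\sigma^j=s_a\sigma^k$ on $\mathcal L$. Omit the factor with index $j$ from $g$ in (5.1). As $\mathcal L$ is dense in $\Lambda_{p^ka}$, we find
$$(\alpha+\beta s_a)\Lambda_a^-\subset\Lambda_a^-,$$
where $\alpha$ and $\beta$ are $F_j$ and $F_k$ multiplied by units at $a$.

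Suppose that $\alpha$ has a pole at $a$. Then $(\beta/\alpha)s_a$ preserves $\Lambda_a^-$ and is congruent to $-1$ modulo $y-a$. Squaring shows that $\beta/\alpha$ is a unit, so the class is plain. Hence, if the class is not plain, $\alpha$ is regular and $\beta\Lambda_a^+\subset\Lambda_a^-$. This gives $\operatorname{ord}_aF_k\ge c^+(a)$ and so $\operatorname{ord}_aH\ge c^+(a)+1$.

Summing over $a\in\mathbb C^*$ and using (2.2), we get
$$k\nu-C\le\deg H-\operatorname{ord}_0H=4k+\deg F_k+\deg F_{-k}\le k(4-\mu_+-\mu_-)+C.$$
Now let $k\to\infty$. ∎

**Lemma 5.2.** One can multiply $\sigma$ by a rational function, keeping $s\sigma s=\sigma^{-1}$, so that for some $\phi$ of degree $\nu$ all the $\Delta_j$ preserve a common lattice in $\mathcal V^s$.

*Proof.* Put $s_1=s$ and $s_0=s\sigma$, so that $s_0$ acts by $y\mapsto p/y$. We construct lattices $\Lambda_0,\Lambda_1$ locally. Choose a point $a$ in each orbit $p^{\mathbb Z}a^{\pm1}$, taking $\pm1,\pm p^{1/2}$ in the special orbits. At a point $b\ne a$ of the orbit, let both lattices be $\Lambda_b^+$ if $b=p^ia^{\pm1}$ with $i\ge1$, and $\Lambda_b^-$ otherwise. Put $(\Lambda_1)_a=\Lambda_a^+$ and $(\Lambda_0)_a=\Lambda_a^-$, with one exception. If $s_i$ fixes $a$, let $(\Lambda_i)_a$ be generated by the $s_i$-invariant vectors of $\Lambda'=(\Lambda_{1-i})_a$.

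Then $s_i$ preserves $\Lambda_i$ and acts trivially on its fibers at the fixed points. So $\Lambda_i$ is preserved by $\partial_i$, where
$$\partial_1=(y-1/y)^{-1}(1-s_1),\qquad\partial_0=(y-p/y)^{-1}(1-s_0).$$

At a special point $a$ we have
$$(y-a)^{c^+(a)+1}\Lambda'\subset(y-a)(\Lambda_a^+\cap\Lambda_a^-)\subset(\Lambda_i)_a\subset\Lambda'.$$
The middle inclusion follows from $2tf=t(f+s_if)+(tf+s_i(tf))$, where $t$ is an anti-invariant local parameter. If the class is plain, $(\Lambda_i)_a$ equals $\Lambda'$ or $(y-a)\Lambda'$. At a non-special $a$, the two inclusions between the lattices require the exponents $c^+(a)$ and $c^+(1/a)$. Hence there are rational functions with
$$\phi_1\Lambda_1\subset\Lambda_0,\qquad\phi_0\Lambda_0\subset\Lambda_1,$$
such that $\psi=\phi_0\phi_1$ is a polynomial with exactly $\nu$ zeros, all in $\mathbb C^*$.

Replace $s_0$ by $\phi_1^{-1}s_0\phi_1$, $\Lambda_0$ by $\phi_1^{-1}\Lambda_0$, and $\sigma$ by the new $s_1s_0$. Then $\psi\Lambda_0\subset\Lambda_1\subset\Lambda_0$, so every $\partial_1y^i\psi\,\partial_0$ preserves $\Lambda_1^s$. On $\mathcal V^s$ this operator equals
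$$\frac{y^{2-i}\psi(1/y)}{(1-y^2)(1-py^2)}(1-\sigma)$$
plus its conjugate by $s$. Up to a constant these are the $\Delta_j$, with $\phi$ proportional to $y^\nu\psi(1/y)$. ∎

This change of $\sigma$ leaves $\mu_++\mu_-$ unchanged.

**Lemma 5.3.** $\mu_+-\mu_-\in\mathbb Z$.

*Proof.* For $A\in\mathbb C(y)\sigma^{\pm1}$, consider the larger of its adapted degrees at $y=\infty$ and $y=0$. This is $m$ times the growth rate of the degree of $A^n$ with respect to $x$. By Lemma 4.3 it is the same for $A$ and $A^\dagger$.

Take $A=y^l\sigma$ with $l$ large, so that the value is $l+\mu_+$. By Proposition 4.2, $A^\dagger$ is either $g\sigma^{-1}$ with $g$ having a pole of high order at $\infty$, or $g\sigma$ with $g$ having a pole of high order at $0$. Conjugation by $s$ turns the second case into the first. In both, the value lies in $\mu_-+\mathbb Z$. ∎

*Proof of Theorem 3.2 in cases (a) and (b).* Put $\tau=\frac12(4-\nu-\mu_++\mu_-)$. By Lemma 5.3, $\tau\in\frac12\mathbb Z$. By Lemma 5.1,
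$$\nu\le4,\qquad\mu_-\le\tau,\qquad\mu_+\le4-\nu-\tau.$$
So (3.1) and (2.2) give $\deg L_{\phi,\tau}\le0$. By Lemma 5.2, $L_{\phi,\tau}$ preserves $\Lambda_1^s$. Apply Proposition 4.4 to $\Lambda_1^s$ in case (a), and to $\Lambda_1^s\oplus y\Lambda_1^s$ in case (b). ∎

## 6. The $q$-linear grid

Apply Lemma 2.2 to $\mathcal E$ and take $X$ as the shift. We may assume that the $D_n$ preserve $\Lambda$. We complete the proof of Theorem 3.2 in four steps.

*Step 1. Normalization.* By Proposition 4.2, $X^\dagger=rY$ and $Y^\dagger=r'X$ with $r,r'$ rational. Both operators preserve the lattice dual to $\Lambda$. So $h(rY)^jh$ preserves $\Lambda$ for a fixed $h$ and all $j$. By Lemma 2.2, the total order of $r$ on each class is then non-negative, and likewise for $r'$. Since $\phi^\dagger=r(y)r'(y/p)\phi$, all these total orders vanish.

Replacing $X,Y$ by $y^iX,Yy^{-i}$, we may therefore assume
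$$\operatorname{ord}_0r=\deg r=\epsilon\in\{0,1\}.$$
Put $\delta=\deg X+\deg Y\ge\deg\phi$. Lemma 4.3, applied to the powers of $X$, gives
$$\deg X=\tfrac12(\delta+\epsilon),\qquad\deg Y=\tfrac12(\delta-\epsilon). \tag{6.1}$$

*Step 2. We have $\delta>0$.* The projection of $\widehat V^2$ onto its second summand commutes with $\mathcal R$. In the coordinates of $\mathcal E$ it is
$$\Pi(f,g)=(0,Sf+g). \tag{6.2}$$
If $\delta=0$, then $X$ is bijective on $\Lambda$ and there is only one slope at $\infty$. By Theorem 2.3, $\Pi$ converges near $\infty$. The relation $X\Pi=\Pi X$ continues its matrix in a basis of $\Lambda$ holomorphically to $\mathbb C^*$. So $S$ converges near $\infty$ and has only finitely many singularities. The measure is then finitely supported, contradicting positive definiteness.

*Step 3. The slopes at zero.* Write $D_n=\sum_{|j|\le k}f_jX_j$ with $k$ minimal, and put $\kappa_j=-\operatorname{ord}_0f_j-j\epsilon/2$. Since $D_n^\dagger=D_n$, we have $\kappa_{-j}=\kappa_j$. Since $\operatorname{ord}_0f_k\le\deg f_k$, (2.2) and (6.1) give
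$$\kappa_k\ge k\delta/2-C.$$

Let $\mu=a/b$ be a slope of $\mathcal E$ at $0$, and put $\theta=\mu-\epsilon/2$. Let $P$ be the minimal polynomial of $Z$ on $G_\mu$, and let $\ell=\deg P$. The term $f_jX_j$ lowers valuations by $\kappa_j-j\theta$. Let $\eta$ be the maximum of these numbers, and let $w$ be the distance between the extreme indices attaining it. Then
$$\eta\ge k(\delta/2+|\theta|)-C.$$

The leading part of $D_n$ is $\pi^{-b\eta}Q(Z)$, where the Laurent polynomial $Q$ has $w/b$ non-zero roots. By Lemma 4.3, $v(D_nf)\ge-C$ whenever $v(f)\ge0$. So $Q(Z)$ annihilates $\pi^iG_\mu$ for $0\le i<b(\eta-C)$. The spectra of $Z$ on these spaces are disjoint, and therefore
$$w\ge b^2\ell(\eta-C). \tag{6.3}$$

If $\theta=0$, then $w\le2k$, and letting $k\to\infty$ gives $b^2\ell\delta\le4$.

If $\theta\ne0$, symmetry of the $\kappa_j$ shows that the maximizing indices satisfy $j\theta\le0$. So $w\le k$ and $b^2\ell(\delta+2|\theta|)\le2$. Since $\delta>0$ and $2b|\theta|$ is a positive integer, this forces $b=\ell=1$, $|\theta|=\frac12$ and $\delta\le1$. Thus $\epsilon=1$ and $\mu\in\{0,1\}$.

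Such a slope cannot occur together with the slope $\frac12$. To see this, let $\eta$ belong to the slope $0$ or $1$, and let $j_1$ be the least absolute value of a maximizing index. Then $k-j_1\ge\eta-C$ and $\kappa_{j_1}=\eta-j_1/2$. The maximizing indices for the slope $\frac12$ lie in $[-j_1,j_1]$, so (6.3) gives $2j_1\ge4(\eta-j_1/2-C)$. Hence $k\ge2\eta-C\ge k(1+\delta)-C$, which fails for large $k$.

*Step 4. The operator.* Three cases remain. In each we construct $L$ preserving $\{f\in\Lambda:v(f)\ge0\}$. The inequality $\deg L\le0$ then follows term by term from (6.1).

(i) *The slopes lie in $\{0,1\}$, $\epsilon=1$ and $\delta\le1$.* Take (Q1) with $\beta=1$. Its part of negative valuation is $y^{-1}(\alpha Z+1)$ for slope $0$, and $y^{-1}(1+\gamma pZ^{-1})$ for slope $1$. As $Z$ is scalar on $G_0$ and on $G_1$, we can choose $\alpha,\gamma\ne0$ so that these parts annihilate $G_0$ and $G_1$.

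(ii) *The only slope is $0$, $\epsilon=0$ and $\ell\delta\le4$.* The operator $\Theta=y^{-1}P(X)$ preserves $\{v\ge0\}$. For even $\ell$, replace each $X^j$ by $X_j$ in $\Theta X^{-\ell/2}$. This changes only terms regular at $0$, and gives (Q2). For odd $\ell$, take (Q3) as defined by (3.2).

(iii) *The only slope is $\frac12$, $\epsilon=1$ and $\ell\delta\le1$.* Now $\pi=X$ and $Z=y^{-1}X^2$, and $\Theta=X^{-1}P(Z)$ preserves $\{v\ge0\}$. If $\ell=1$, then $\Theta=\alpha y^{-1}X+\gamma X^{-1}$, and replacing $X^{-1}$ by $Y$ gives (Q1) with $\beta=0$. If $\ell>1$, then $\phi=1$ and $\deg Z^{\pm1}=\delta$, and $L=\Theta^2Z^{1-\ell}$ has the form (Q4).

Proposition 4.4 now completes the proof of Theorem 3.2. ∎

## 7. Weights on $\{1,q,q^2,\dots\}$

*Proof of Theorem 3.3.* Fix a block and keep the notation of Section 6. Let $\rho=\dim_{\mathbb C(y)}V$, and let $\Lambda^V$ be the projection of $\Lambda$ to $V$.

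*Step 1. The support.* For large $k$, $y$ is self-adjoint for a positive definite form on $M/(x-q^k)M$. So all roots of $\pm y^m=q^k$ are real, and we may assume $x=y$ or $x=y^2$. Accordingly put $\Sigma=\{q^k\}_{k\ge0}$ or $\Sigma=\{\pm q^{k/2}\}_{k\ge0}$. Then
$$S(y)=\sum_{b\in\Sigma}\frac{w(b)}{y-b},$$
and the $\rho\times\rho$ matrix $w(b)$ is positive definite for small $b$.

We claim that *every class meeting $\Sigma$ contains a zero $a$ of $\phi$, and $Y\Lambda^V\subset(y-a)\Lambda^V$.* The meromorphic map (6.2) commutes with $Y$ and is regular, relative to $\Lambda$, at large points. At a small $b\in\Sigma$, and for $(f,g)\in\Lambda$, the vector $\Pi(f,g)$ is regular only if $f(b)=0$. The map $Y\colon\Lambda_{b/p}\to\Lambda_b$ is bijective unless $\phi(b)=0$. So regularity of $\Pi$ propagates along the class until a zero $a$ of $\phi$ is reached, and such a zero must exist.

Since $\Pi$ is regular at $a/p$, the vectors in $\Pi Y^{i+1}\Lambda=Y^{i+1}\Pi\Lambda$ are regular at $p^ia$. Thus $Y^{i+1}\Lambda^V$ vanishes at $p^ia$ for large $i$. As $a$ is the only zero in its class, the claim follows.

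*Step 2. The operator $L$ has order two.* Since $\deg\phi\ge1$, the only alternative is case (ii) with $\ell\in\{3,4\}$ and $\deg\phi=1$. Then $X^{-1}=\phi^{-1}Y$ preserves $\Lambda^V$ by the claim, so the determinant of $X$ on $\Lambda^V$ is a monomial. The slopes of $V$ at $\infty$ therefore have the same sum as those at $0$, namely $0$. But $\deg Y\le2/\ell$, so each slope at $\infty$ is at least $1-2/\ell>0$, a contradiction. Hence
$$L=y^{-l}(\alpha X+\gamma y^\epsilon Y)+B(y),\qquad\alpha\gamma\ne0, \tag{7.1}$$
where $B$ is a Laurent polynomial, $l=2$ for (Q3), and $l=1$ otherwise.

*Step 3. We have $\rho=1$.* Let $\psi\in M^0$ be an eigenvector of $L$, and let $a$ be as in the claim. Since $(Y\psi)(a)=0$, the equations $X^i(L-\lambda)\psi=0$ show inductively that every $(X^i\psi)(a)$ is a multiple of $\psi(a)$. Now $X^i$ identifies the fibers at $p^ia$ and $a$. So $\psi\wedge X\psi$ vanishes at all $p^ia$, hence identically. As $V$ is simple, $\rho=1$.

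*Step 4. The weight.* Identify $M^0$ with $\mathbb C[y]$. This multiplies $w$ by a rational function, and
$$(Lf)(y)=A_+(y)f(py)+B(y)f(y)+A_-(y)f(y/p).$$
As $L$ preserves polynomials and does not raise degrees, $A_\pm$ are polynomials of degree at most two in $1/y$, see [1, Theorem 3.1]. Applying $L$ to $1$ and $y$ shows that their coefficients of $y^{-2}$ have ratio $p^{\pm1}$ or both vanish. By (7.1), $A_-(y)A_+(y/p)$ is a constant multiple of $y^{\epsilon-2l}\phi$. So the degree two occurs exactly when $l=2$. By the claim, $A_-$ has a zero in every class meeting $\Sigma$.

The function $y^{-\epsilon}r$ has order zero at $0$ and total order zero on each class. So $X^\dagger=rY$ gives, for small $b\in\Sigma$,
$$\frac{w(pb)}{w(b)}=\mathrm{const}\cdot\frac{t(pb)}{t(b)}\,\frac{A_+(b)}{\overline{A_-(pb)}} \tag{7.2}$$
with $t$ rational. Moving a zero of $A_\pm$ within its class only changes $t$ and the constant.

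If $l=1$, only one class meets $\Sigma$, so $x=y$ and $p=q$. The last factor of (7.2) may be taken to be $(\alpha'+\beta'b)/(1-qb)$. This gives (3.3) if $\alpha'\ne0$, and (3.4) if $\alpha'=0$.

If $l=2$, at most two classes meet $\Sigma$. Since $\ell=1$, Theorem 2.3 gives a convergent basis of $\mathcal E$ near $0$ on which $X$ acts by one scalar. The submodule $\{f=0\}$ is spanned by a constant combination of these vectors. So we may take the basis to be $(f_1,g_1),(0,g_2)$. As $\Pi$ commutes with $X$, the function $\Psi=(Sf_1+g_1)/g_2$ satisfies $\Psi(py)=\Psi(y)$.

Put $U=yg_2/f_1$, which is meromorphic at $0$. The residue of $\Psi\,dy/y$ at a small $b\in\Sigma$ is $w(b)/U(b)$, and there are no other poles near $0$. These residues are non-zero and constant on each class, and they sum to zero on the elliptic curve $\mathbb C^*/p^{\mathbb Z}$. So there are exactly two classes, with opposite residues.

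Since $w>0$ and $U$ is asymptotic to a monomial, the two classes cannot both contain small positive points. This leaves only $x=y^2$ and $p=q^{1/2}$, with $w(b)$ proportional to $\operatorname{sgn}(b)U(b)$. Write $y^2A_+=\mathrm{const}\cdot(1-cy)(1-dy)$. By (7.2), $U$ is a rational multiple of $(py,-py;p)_\infty/(cy,dy;p)_\infty$. This gives (3.5).

The rational function in (7.2) is positive at small points of $\Sigma$. So $a>0$ in (3.3) and (3.4), and the classes of zeros of $A_+$ are real or conjugate. Multiplying the parameters by powers of $p$ brings them into the stated ranges.

For the converse, (3.3) and (3.4) with $t=1$ are the little $q$-Jacobi and $q$-Bessel weights [13, §§14.12, 14.22]. Formula (3.5) is a big $q$-Jacobi weight in base $p=q^{1/2}$, with symmetric operator
$$y^{-2}\bigl((1-cy)(1-dy)(\sigma-1)+p(1-y^2)(\sigma^{-1}-1)\bigr).$$
On $f_0(x)+yf_1(x)$, the shift $\sigma$ acts as $\mathrm{diag}(1,p)E$, and $y$ acts as $\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$. So this is a second order $q$-difference operator with invertible outer coefficients, and it does not raise the degree in $x$. ∎

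## 8. A $2\times2$ family with a fourth order operator

Let $\beta\in\mathbb C$ and $\gamma\in\mathbb R$. On the span $M$ of an orthonormal sequence $(e_n)_{n\ge0}$ put
$$xe_n=a_ne_{n+2}+\bar b_ne_{n+1}+\gamma q^ne_n+b_{n-1}e_{n-1}+a_{n-2}e_{n-2},$$
$$a_n=\sqrt{(1-q^{n+1})(1-q^{n+2})},\qquad b_n=\beta q^{n/2}\sqrt{1-q^{n+1}}.$$
Then $M$ is free over $\mathbb C[x]$ on $e_0,e_1$, and so defines a $2\times2$ weight $W$. Up to notation this is the recurrence of [10, §4], where the weight is computed. Put
$$P(t)=q^{-3/2}t^2+q^{-1}\bar\beta t+\gamma-q\beta t^{-1}+q^{5/2}t^{-2}.$$

**Theorem 8.1.** The operator $De_n=q^{-n}e_n$ is a $q$-difference operator of order at most four on the Askey–Wilson grid, so $W$ is a $q$-Bochner weight. Suppose that no quotient of two of the four zeros of $P$ lies in $\pm q^{\mathbb Z/2}$, as holds for almost all $(\beta,\gamma)$. Then every decomposition of $W$ as in Theorem 3.2 has a single block, which is of type (a) with $m=1$ and $\tau\notin\mathbb Z$.

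*Proof.* *Step 1. The difference equation.* Let $x_L,x_R$ denote left and right multiplication of operators by $x$, and put
$$\Phi_j=x_L^2+x_R^2-(q^j+q^{-j})x_Lx_R+(q^j-q^{-j})^2.$$
For $x_L=x(z)$, its roots in $x_R$ are $x(q^{\pm j}z)$. So by (2.1) a linear map $A$ is a $q$-difference operator of order at most $2k$ if and only if
$$(x_L-x_R)\Phi_1\cdots\Phi_kA=0. \tag{8.1}$$
This is the $q$-analogue of the ad-condition, cf. [11]. It is preserved by taking adjoints.

Put $ue_n=q^{-n/2}\sqrt{1-q^{n+1}}\,e_{n+1}$ and $v=u^\dagger$. Then $vu=D-q$, $uv=q(D-1)$, $Du=q^{-1}uD$, and
$$Dx=q^{-3/2}u^2+q^{-1}\bar\beta u+\gamma+\beta v+q^{1/2}v^2.$$
Take the commutator with $u$, and then adjoints. With $c=q^{-1/2}(1-q^2)$ we obtain
$$xu-qux=cv+(1-q)\beta,\qquad vx-qxv=cu+(1-q)\bar\beta. \tag{8.2}$$
Since $(x_R-qx_L)(x_L-qx_R)-c^2=-q\Phi_1$, both $u$ and $v$ satisfy (8.1) with $k=1$. Hence $D=vu+q$ has order at most four.

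*Step 2. We have $\mathcal Q_0=\mathbb C(x)$.* After multiplication by a polynomial, an element $A\in\mathcal Q_0$ and its adjoint are polynomial matrices, adjoint on all of $M$. So $A$ is banded, and for large $n$ it can be written as $\sum_jf_j(n)u^j$. In this notation $x=q^nP(u)+P_0(u)+q^{-n}P_1(u)$, where $P_0,P_1$ involve only $u^{-1}$ and $u^{-2}$.

The relation $[x,A]=0$ expresses $f_j(n)-q^jf_j(n-2)$ through the $f_i$ with $i>j$. By descending induction, $A$ is a finite sum of terms $n^i\zeta^nf(u)$ with $\zeta\in\pm q^{\mathbb Z/2}$. In a fixed coset of $q^{\mathbb Z}$, take the term with least $|\zeta|$ and then largest $i$. It satisfies
$$P(u/\zeta)f(u)=f(u/q)P(u).$$
So multiplication by $\zeta$ permutes the zeros of $P$ modulo $q^{\mathbb Z}$, and the hypothesis gives $\zeta\in q^{\mathbb Z}$.

The top coefficient $f_j$ is therefore a multiple of $q^{jn/2}$ with $j$ even. After subtracting a polynomial in $x$, the matrix $A$ lowers the degree of all polynomials of large degree, so it is zero. A second block, or a ring $\mathcal O\ne\mathbb C[x]$, would give a non-scalar element of $\mathcal Q_0$. So there is one block, of type (a) with $m=1$.

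*Step 3. We have $\tau\notin\mathbb Z$.* Write $u=U_++B+U_-$, where $U_\pm$ are the terms with $E^{\pm1}$. By (8.2), $B$ is scalar and the outer terms of $v$ are $q^{1/2}z^{\pm1}U_\pm$.

Give $e_n$ the degree $n/2$. Then $v$ lowers degrees by $\frac12$, so $\deg U_+\le-\frac32$. Also $\deg B\le0$, since $\deg B$ is an integer and at most $\frac12$. As $u$ raises every degree by exactly $\frac12$, so does $U_-$. Thus $\mathbb C(z)\otimes M$ has a single slope at $\infty$. For $A\in\mathcal Q$ of positive order, with outer terms $A_\pm$, let $\mu(A_\pm)$ denote their slopes, and put $\chi(A)=\mu(A_+)-\mu(A_-)$. We have shown
$$\chi(u)\le-2,\qquad\chi(v)=\chi(u)+2\le0. \tag{8.3}$$

Suppose that the block comes from $L=L_{\phi,\tau}$ with $\tau\in\mathbb Z$ and $p=q^d$. The transpose of $L$ on $M^\circ$ provides an adjoint, so $L\in\mathcal Q$ by (8.1). By Step 2 and Proposition 4.2, $\mathcal Q$ is the scalar ring $\mathcal S$ in base $q$. Both $L$ and $L^\dagger$ involve only the shifts $0,\pm d$, and both have eigenvectors.

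For an eigenvector $\psi$ of $L$, the element $\psi\wedge L_+\psi=L_-\psi\wedge\psi$ is non-zero by simplicity. The map $L_+\wedge L_+$ multiplies it by the scalar function $L_+L_-$. Hence $2\mu(L_+)=\mu(L_+)+\mu(L_-)$, that is, $\chi(L)=0$. In the same way $\chi(L^\dagger)=0$.

Write $L_+=g(z)(u^d)_+$. Taking adjoints interchanges $x(z)$ and $x(q^dz)$, so $(L^\dagger)_+=\bar g(q^{-d}/z)(v^d)_+$. The contributions $\pm(\deg g+\operatorname{ord}_0g)$ to $\chi$ cancel, and
$$0=\chi(L)+\chi(L^\dagger)=d\bigl(\chi(u)+\chi(v)\bigr).$$
This contradicts (8.3). ∎
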